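\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage[a4paper, margin=1.2in]{geometry}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\paut}[1]{\operatorname{PAut}(#1)}
\newcommand{\F}{\mathbb{F}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Probl}[Thm]{Problem}

\newenvironment{Proof}{\rm \trivlist\item[\hskip \labelsep{\bf
Proof.\quad}]}{\hfill\qed\par\medskip\endtrivlist}

\title[Many mutually pseudo-similar vertices]{Graphs of nearly linear order with many mutually pseudo-similar vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two vertices of a graph are pseudo-similar if deleting either one yields the same graph up to isomorphism, although no automorphism maps one to the other. In 1981, Kimble, Schwenk and Stockmeyer asked how small a graph with $k$ mutually pseudo-similar vertices can be. We answer this question up to a logarithmic factor by constructing connected asymmetric graphs of order $O(k\log k)$ with this property, improving on the earlier bound $O(k^{3/2})$. We also prove that the order $k\log k$ is optimal among graphs for which the isomorphisms between the vertex-deleted subgraphs can be chosen inside a solvable permutation group or, more generally, a group whose alternating composition factors have bounded degree.
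\end{abstract}

\maketitle

\section{Introduction}

An automorphism of a graph $\Gamma$ which maps a vertex $u$ to a vertex $v$ restricts to an isomorphism from $\Gamma-u$ onto $\Gamma-v$. It is tempting to expect that, conversely, the relation $\Gamma-u\cong\Gamma-v$ always reflects a symmetry of $\Gamma$. This is not so, as Harary and Palmer \cite{HP} observed, and vertices for which the converse fails are called \emph{pseudo-similar}. They are one of the basic obstacles to the Graph Reconstruction Conjecture, since they prevent us from reading the orbits of a graph off its vertex-deleted subgraphs. We refer to \cite{Lau97,Lau03} for surveys.

How extensive can this failure be? Let $N(k)$ denote the least order of a graph containing $k$ mutually pseudo-similar vertices. The problem of determining $N(k)$ goes back to Kimble, Schwenk and Stockmeyer \cite{KSS}. It was taken up again by Jajcay, Jajcayov\'a, Szak\'acs and Szendrei \cite[Problem 2.1]{JJSS}, who proposed to study it through the inverse monoid of partial automorphisms of a graph. The construction in \cite{KSS} encodes a transitive tournament and gives $N(k)=O(k^2)$. The best bound we know of in the literature is $N(k)=O(k^{3/2})$, which comes from an iterated construction of Lauri (see \cite{Lau97,Lau03}). These results leave open whether the number of mutually pseudo-similar vertices must be smaller than the order of the graph by a polynomial factor.

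We show that it need not be. With logarithms to base $2$, we prove that
\[
k\le N(k)<8k\log k+10k\qquad(k\ge 9),
\]
so that $N(k)=k^{1+o(1)}$. In terms of the order, for every $n\ge264$ some graph on $n$ vertices contains more than $n/(8\log n)$ mutually pseudo-similar vertices.

The idea can be described in a few lines. We index $k=2^d$ vertices by the points of the affine space $\F_2^d$. Each of them stores a vector of $\F_2^d$ in its neighborhood, and the rest of the graph adds up these vectors and marks the sum as an origin of the space. The position of a vertex relative to this origin distinguishes it from all the others. However, as soon as one vertex is deleted, one summand is missing, and any point could have been the origin. The deleted vertex thus takes with it all information about its own position. Adding up the vectors requires only $O(kd)$ further vertices.

Sections \ref{sec:graph} and \ref{sec:alg} collect the notions we need from graph theory and from algebra. In Section \ref{sec:struc}, we define our graphs and determine their symmetries. The bounds stated above are derived in Section \ref{sec:upper}, as Theorem \ref{thm:main} and Corollary \ref{cor:order}.

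Section \ref{sec:lower} is concerned with the logarithmic factor. Each isomorphism $\Gamma-u\to\Gamma-v$ extends uniquely to a permutation of the vertices, and in our graphs the permutations we use lie in a $2$-group. Theorem \ref{thm:lower} shows that order $\Omega(k\log k)$ is necessary whenever these permutations can be chosen in a group whose alternating composition factors have bounded degree. Within this class of graphs, the problem is therefore solved up to a constant factor. We do not prove a superlinear lower bound for arbitrary graphs, so in general a logarithmic gap remains.

Several of our ingredients have a history. Splitting a secret into summands, all of which are needed to recover it, is the standard additive secret sharing scheme of cryptography. The subgraphs which perform the additions are built from the parity gadgets of Cai, F\"urer and Immerman \cite{CFI}. A parity that is lost when a vertex is deleted already underlies Stockmeyer's non-reconstructible tournaments \cite{Sto}. Group-theoretic constructions of pseudo-similar vertices were developed by Godsil and Kocay \cite{GK} and by Kocay \cite{Koc}. Our first lower bound uses a variant of Han's entropy inequality \cite{Han}, and is similar in spirit to M\"uller's counting argument for edge reconstruction \cite{Mul}.

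Finally, two recent papers of Ivanov treat neighboring questions. In \cite{Iva1}, a gadget which admits only even permutations is used to produce non-isomorphic graphs sharing almost all of their vertex-deleted subgraphs. In \cite{Iva2}, cyclic gadgets yield long sequences of deletions in which each deleted vertex has a pseudo-similar mate at the time of its removal. Neither paper gives a bound on $N(k)$.

\section{Preliminaries from graph theory}\label{sec:graph}

Graphs are finite, undirected and simple, maps are composed from right to left, and all logarithms are to base $2$. The \emph{order} of a graph $\Gamma=(V,E)$ is $|V|$, and $\Gamma-v$ denotes the subgraph induced on $V\setminus\{v\}$. We distinguish between isomorphic graphs and \emph{equal} graphs, the latter having the same vertices and the same edges. For a permutation $\pi$ of $V$, we write $\pi\Gamma$ for the graph on $V$ whose edges are the images of the edges of $\Gamma$ under $\pi$. Thus $\pi$ is an automorphism if and only if $\pi\Gamma=\Gamma$. A graph is \emph{asymmetric} if its only automorphism is the identity.

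Two vertices $u,v$ are \emph{similar} if some automorphism maps $u$ to $v$, and \emph{removal-similar} if $\Gamma-u\cong\Gamma-v$. They are \emph{pseudo-similar} if they are removal-similar but not similar. The vertices of a set $S$ are \emph{mutually pseudo-similar} if any two distinct ones are pseudo-similar. This property passes to subsets of $S$, so the function $N(k)$ is non-decreasing.

We shall use two simple observations. First, counting edges shows that removal-similar vertices have the same degree. Second, if $\Gamma$ has no isolated vertices, then pseudo-similar vertices of $\Gamma$ remain pseudo-similar after isolated vertices are added. Indeed, isomorphisms between vertex-deleted subgraphs extend by the identity, and every automorphism of the enlarged graph restricts to an automorphism of $\Gamma$.

\section{Preliminaries from semigroup and group theory}\label{sec:alg}

\subsection{Partial automorphisms and linking groups}

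Let $\Gamma=(V,E)$ have order $n$. The isomorphisms between induced subgraphs of $\Gamma$ form the inverse monoid $\paut\Gamma$ of \emph{partial automorphisms}, and the \emph{rank} of such a map is the size of its domain. By \cite[Proposition 3.1]{JJSS}, two partial automorphisms lie in the same class of Green's relation $\mathcal D$ exactly when their domains induce isomorphic subgraphs. Hence $u$ and $v$ are removal-similar if and only if the idempotents $\id_{V\setminus\{u\}}$ and $\id_{V\setminus\{v\}}$ are $\mathcal D$-related.

A partial automorphism $\Gamma-u\to\Gamma-v$ has rank $n-1$, so it extends to exactly one permutation of $V$. The permutations $\pi$ arising in this way are those which satisfy
\begin{equation}\label{eq:link}
\pi(u)=v\qquad\text{and}\qquad \pi\Gamma-v=\Gamma-v .
\end{equation}
We say that a subgroup $A$ of the symmetric group $\Sym(V)$ is a \emph{linking group} for a set $S\subseteq V$ if, for all $u,v\in S$, some $\pi\in A$ satisfies \eqref{eq:link}. A set has a linking group if and only if its vertices are pairwise removal-similar, in which case $\Sym(V)$ is one such group. A linking group for $S$ is also one for every subset of $S$.

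\subsection{Orders of permutation groups}

We need the following theorem of Mar\'oti \cite[Corollary 1.5]{Mar}, and only in Section \ref{sec:lower}. For solvable groups, where one may take $r=4$, it is due to Dixon \cite{Dix}.

\begin{Thm}[Mar\'oti]\label{thm:maroti}
Let $r\ge4$ be an integer, and let $A$ be a permutation group of degree $n$. If no composition factor of $A$ is an alternating group of degree greater than $r$, then $|A|\le (r!)^{(n-1)/(r-1)}$.
\end{Thm}

Since $r!\le r^{r-1}$, such a group has order at most $r^{n-1}$.

\section{The structure of the graphs $\Gamma_d$}\label{sec:struc}

\subsection{The construction}

Fix $d\ge1$ and put $X=\F_2^d$. For $0\le h\le d$, a \emph{block of height $h$} is a subset of $X$ obtained by prescribing the values of the coordinates $x_{h+1},\dots,x_d$. The blocks of height $0$ are the singletons, and the only block of height $d$ is $X$. A block of height $h\ge1$ is the disjoint union of two blocks of height $h-1$, called its \emph{children}. There are $2^d-1$ blocks of positive height. Every translation of $X$ permutes the blocks, preserving heights and taking children to children.

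A \emph{labeling} of a block $B$ of positive height is a map $f$ from the set of the two children of $B$ to $\F_2$. We write $|f|\in\F_2$ for the sum of its two values, and $0$ for the labeling whose values are both zero.

The vertex set $V_d$ of our graphs consists of three kinds of vertices:
\begin{itemize}
\item the \emph{inputs} $x\in X$;
\item the \emph{gates} $(i,B,f)$, where $1\le i\le d$, $B$ is a block of positive height, and $f$ is a labeling of $B$;
\item the \emph{outputs} $(i,a)$, where $1\le i\le d$ and $a\in\F_2$.
\end{itemize}
The height of a gate $(i,B,f)$ is the height of $B$. The number of vertices is
\begin{equation}\label{eq:order}
n_d=2^d+4d(2^d-1)+2d=(4d+1)2^d-2d .
\end{equation}

For any map $\sigma\colon X\to X$, let $\Gamma_d(\sigma)$ be the graph on $V_d$ with the following edges:
\begin{enumerate}
\item[(E1)] the gate $(i,B,f)$ is joined to the input $x$ if $\{x\}$ is a child of $B$ and $f(\{x\})=\sigma(x)_i$;
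\item[(E2)] the gate $(i,B,f)$ is joined to the gate $(i,C,g)$ if $C$ is a child of $B$ and $f(C)=|g|$;
\item[(E3)] the gate $(i,X,f)$ is joined to the output $(i,a)$ if $|f|=a$;
\item[(E4)] the input $x$ is joined to the output $(i,a)$ if $x_i=a$.
\end{enumerate}
We write $\Gamma_d$ for the graph which corresponds to the zero map $\sigma$.

One should think of $\sigma(x)$ as the vector stored by $x$. The gates with first entry $i$ form a circuit which adds up the bits $\sigma(x)_i$, and the edges (E4) identify the result of the $d$ additions with a point of $X$. The value $\sigma(x)$ affects only edges incident with $x$. Therefore
\begin{equation}\label{eq:forget}
\Gamma_d(\sigma)-v=\Gamma_d-v\qquad\text{whenever $v\in X$ and $\sigma(x)=0$ for all $x\ne v$.}
\end{equation}

For an example, take $d=1$. Denote the inputs by $x_0,x_1$, the outputs by $o_0,o_1$, and the gate with $f(\{0\})=a$, $f(\{1\})=b$ by $g_{ab}$. The edges of $\Gamma_1$ are
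\[
x_0g_{00},\ \ x_0g_{01},\ \ x_1g_{00},\ \ x_1g_{10},\ \ o_0g_{00},\ \ o_0g_{11},\ \ o_1g_{01},\ \ o_1g_{10},\ \ x_0o_0,\ \ x_1o_1 .
\]
Deleting either input leaves a triangle with a pendant edge at one corner and a pendant path of length $3$ at another. On the other hand, the only vertex of degree $1$ in $\Gamma_1$ is $g_{11}$, and its distances from $x_0$ and $x_1$ are $2$ and $3$. So the two inputs are pseudo-similar. This graph has eight vertices, which is the least possible order of a graph with a pseudo-similar pair (see \cite{KSS}).

\subsection{Isomorphisms between vertex-deleted subgraphs}

Given a map $\rho\colon X\to X$, put
\[
t=\sum_{x\in X}\rho(x),\qquad\text{and}\qquad \rho_i(B)=\sum_{x\in B}\rho(x)_i
\]
for every block $B$ and every $1\le i\le d$. In particular, $\rho_i(X)=t_i$. We define a permutation $\pi_\rho$ of $V_d$ by
\[
\pi_\rho(x)=x+t,\qquad \pi_\rho(i,B,f)=(i,B+t,f'),\qquad \pi_\rho(i,a)=(i,a+t_i),
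\]
where $f'$ is the labeling of $B+t$ given by
\[
f'(C+t)=f(C)+\rho_i(C)\qquad\text{for both children $C$ of $B$.}
\]
Adding the last equation over the two children, we get
\begin{equation}\label{eq:value}
|f'|=|f|+\rho_i(B).
\end{equation}

\begin{Lem}\label{lem:transport}
For any maps $\sigma,\rho\colon X\to X$, we have $\pi_\rho\Gamma_d(\sigma)=\Gamma_d(\sigma')$, where $\sigma'(x+t)=\sigma(x)+\rho(x)$ for all $x\in X$.
\end{Lem}

\begin{Proof}
The permutation $\pi_\rho$ preserves the three kinds of vertices, the index $i$, the heights, and the relation of being a child. It remains to check that each of the equations in (E1)--(E4) holds for a pair of vertices if and only if it holds for their images, with $\sigma'$ in place of $\sigma$.

In (E1), the images satisfy $f'(\{x+t\})=f(\{x\})+\rho(x)_i$ and $\sigma'(x+t)_i=\sigma(x)_i+\rho(x)_i$, so both sides of the equation change by $\rho(x)_i$. In (E2), we have $f'(C+t)=f(C)+\rho_i(C)$, and $|g'|=|g|+\rho_i(C)$ by \eqref{eq:value}. In (E3), both $|f|$ and $a$ change by $\rho_i(X)=t_i$, again by \eqref{eq:value}. In (E4), both $x_i$ and $a$ change by $t_i$.
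\end{Proof}

\begin{Prop}\label{prop:link}
The permutations $\pi_\rho$, where $\rho$ runs over all maps $X\to X$, form a $2$-group $A_d$. It is a linking group for the set of inputs of\/ $\Gamma_d$. In particular, any two inputs of\/ $\Gamma_d$ are removal-similar.
\end{Prop}

\begin{Proof}
Let $\rho,\tau\colon X\to X$, and let $t=\sum_x\rho(x)$. Applying the definition twice gives $\pi_\tau\pi_\rho=\pi_\eta$, where $\eta(x)=\rho(x)+\tau(x+t)$. Thus $A_d$ is closed under composition, and so it is a group. The permutation $\pi_\rho$ determines $\rho$. Indeed, its action on the inputs determines $t$, and the image of the gate $(i,B,0)$ of height $1$ then determines $\rho(x)_i$ for both $x\in B$. Hence $|A_d|=|X|^{|X|}$, which is a power of $2$.

Now let $u,v\in X$. Define $\rho(u)=u+v$, and $\rho(x)=0$ for $x\ne u$. Then $t=u+v$, so $\pi_\rho(u)=v$. By Lemma \ref{lem:transport}, we have $\pi_\rho\Gamma_d=\Gamma_d(\sigma')$, where $\sigma'$ vanishes at every input other than $v$. It follows from \eqref{eq:forget} that $\pi_\rho\Gamma_d-v=\Gamma_d-v$. Therefore $\pi_\rho$ satisfies \eqref{eq:link}.
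\end{Proof}

\subsection{Automorphisms}

We next show that no nontrivial symmetry survives while all the inputs are present. The proof evaluates the circuits, layer by layer, in a way that every automorphism has to respect.

\begin{Prop}\label{prop:asym}
For $d\ge4$, the graph $\Gamma_d$ is connected and asymmetric, and its inputs are precisely its vertices of degree $3d$.
\end{Prop}

\begin{Proof}
A gate of height $h<d$ has two neighbors among the gates of height $h+1$, and a gate of height $d$ is adjacent to one output. We call these the \emph{upper neighbors} of the gate. Following upper neighbors leads from any gate to an output. Every output is adjacent to an input, and two inputs which differ in one coordinate have a common neighbor among the outputs. So $\Gamma_d$ is connected.

Besides its upper neighbors, a gate of height $h\ge2$ has four neighbors, all of height $h-1$, and a gate of height $1$ has at most two neighbors, which are inputs. Hence the gates of height $1$ have degree at most $4$, and the other gates have degree $5$ or $6$. An input is adjacent to $2d$ gates and $d$ outputs, so its degree is $3d$. An output has degree $2^{d-1}+2$. For $d\ge4$, the last two numbers are different and greater than $6$. This proves the statement about degrees.

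Let $\alpha$ be an automorphism of $\Gamma_d$. By the previous paragraph, $\alpha$ preserves the set of inputs, the set of outputs, the set of gates, and the set of gates of height $1$. In the subgraph induced on the gates, a gate of height $h$ is at distance $h-1$ from the set of gates of height $1$. So $\alpha$ preserves the height of every gate.

Put $Z_0=X$, and for $1\le h\le d$, let $Z_h$ be the set of gates of height $h$ of the form $(i,B,0)$. We attach a block $\beta(z)$ to each vertex $z$ of these sets by putting $\beta(x)=\{x\}$ and $\beta(i,B,0)=B$. The rules (E1) and (E2) give the following.
\begin{enumerate}
\item[($*$)] A gate $(i,B,f)$ of height $h$ has exactly one neighbor $z\in Z_{h-1}$ with $\beta(z)=C$ for each child $C$ of $B$ such that $f(C)=0$, and it has no other neighbors in $Z_{h-1}$.
\end{enumerate}
Thus $Z_h$ consists of the gates of height $h$ with two neighbors in $Z_{h-1}$, and for $z\in Z_h$, the block $\beta(z)$ is the union of the blocks attached to these two neighbors. By induction on $h$, we obtain
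\begin{equation}\label{eq:blocks}
\alpha(Z_h)=Z_h,\qquad\text{and}\qquad \beta(\alpha(z))=\alpha(\beta(z))\quad\text{for all } z\in Z_h .
\end{equation}
In particular, $\alpha$ permutes the blocks of each height.

By (E3), the outputs with a neighbor in $Z_d$ are $(1,0),\dots,(d,0)$, so $\alpha$ permutes these outputs. By (E4), it then permutes the sets
\[
X_i=\{x\in X: x_i=0\}\qquad(1\le i\le d).
\]
The set $X_i$ is a union of blocks of height $h$ if and only if $h<i$. As $\alpha$ permutes the blocks of each height, it follows that $\alpha(X_i)=X_i$ for every $i$. An input is determined by the sets $X_i$ which contain it, so $\alpha$ fixes every input. Distinct outputs are adjacent to distinct sets of inputs, so $\alpha$ fixes every output as well.

Finally, we prove by downward induction on $h$ that $\alpha$ fixes each gate $w=(i,B,f)$ of height $h$. The upper neighbors of $w$ are already known to be fixed, so $w$ and $\alpha(w)$ have the same upper neighbors. These determine $i$ and $B$. This is clear if $h=d$. If $h<d$, they are the gates $(i,P,g)$, where $B$ is a child of $P$ and $g(B)=|f|$, so $B$ is the only child of $P$ on which their two labelings agree. Hence $\alpha(w)=(i,B,\tilde f)$ for some $\tilde f$. Since $\alpha$ fixes all inputs, \eqref{eq:blocks} shows that $\beta(\alpha(z))=\beta(z)$ for all $z\in Z_{h-1}$. By ($*$), the labelings $f$ and $\tilde f$ vanish on the same children of $B$. Therefore $\tilde f=f$, and $\alpha$ is the identity.
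\end{Proof}

\section{How small can a graph with $k$ mutually pseudo-similar vertices be?}\label{sec:upper}

We can now answer this question up to a logarithmic factor.

\begin{Thm}[Mutually pseudo-similar vertices in graphs of nearly linear order]\label{thm:main}
For every $d\ge4$, the graph $\Gamma_d$ is a connected asymmetric graph of order $(4d+1)2^d-2d$ which contains $2^d$ mutually pseudo-similar vertices. Consequently,
\[
k\le N(k)<8k\log k+10k\qquad\text{for all } k\ge9,
\]
and $N(k)=k^{1+o(1)}$.
\end{Thm}

\begin{Proof}
The order of $\Gamma_d$ is given by \eqref{eq:order}. Any two of its $2^d$ inputs are removal-similar by Proposition \ref{prop:link}. By Proposition \ref{prop:asym}, the graph is connected and asymmetric, so no two distinct inputs are similar.

For $k\ge9$, let $d=\lceil\log k\rceil$. Then $d\ge4$, $k\le2^d<2k$ and $d<\log k+1$. Hence
\[
N(k)\le n_d<2k(4\log k+5).
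\]
The inequality $N(k)\ge k$ is trivial.
\end{Proof}

\begin{Cor}\label{cor:order}
For every $n\ge264$, there is a graph of order $n$ with more than $n/(8\log n)$ mutually pseudo-similar vertices.
\end{Cor}

\begin{Proof}
As $n_4=264$, there is a largest $d\ge4$ with $n_d\le n$. Add $n-n_d$ isolated vertices to $\Gamma_d$. The $2^d$ inputs remain mutually pseudo-similar, as noted in Section \ref{sec:graph}. From $n\ge n_d\ge16\cdot2^d$ we get $d\le\log n-4$, and so
\[
n<n_{d+1}<(8d+10)2^d<8\cdot2^d\log n.
\]
This is the required inequality.
\end{Proof}

In the language of \cite{JJSS}, the result says that a partial automorphism monoid can have a very large $\mathcal D$-class immediately below a trivial group of units.

\begin{Cor}
For $d\ge4$, the group of units of $\paut{\Gamma_d}$ is trivial, while its elements of rank $n_d-1$ include a $\mathcal D$-class with exactly $2^d$ idempotents.
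\end{Cor}

\begin{Proof}
The group of units is the automorphism group, which is trivial by Proposition \ref{prop:asym}. The idempotents $\id_{V_d\setminus\{x\}}$ with $x\in X$ lie in one $\mathcal D$-class by Proposition \ref{prop:link}. This class contains no other idempotent, because a vertex removal-similar to an input has degree $3d$ and is therefore an input.
\end{Proof}

\section{When is the logarithmic factor necessary?}\label{sec:lower}

We give two independent conditions under which order $\Omega(k\log k)$ cannot be avoided. The graphs $\Gamma_d$ satisfy both. The first concerns linking groups, and rests on the following estimate, which holds for all graphs.

\begin{Prop}\label{prop:entropy}
Every linking group for a set of $k$ mutually pseudo-similar vertices has order at least $k^{k/2}$.
\end{Prop}

\begin{Proof}
Let $S$ be such a set in $\Gamma=(V,E)$, let $A$ be a linking group for $S$, and consider the set of graphs $\mathcal O=\{\pi\Gamma:\pi\in A\}$. For $\Delta\in\mathcal O$ and $v\in V$, let $m(\Delta,v)\ge1$ be the number of graphs $\Delta'\in\mathcal O$ with $\Delta'-v=\Delta-v$.

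Fix $v\in S$. For each $u\in S$, choose $\pi_u\in A$ satisfying \eqref{eq:link}. If $\pi_u\Gamma=\pi_w\Gamma$, then $\pi_w^{-1}\pi_u$ is an automorphism of $\Gamma$ which maps $u$ to $w$, and hence $u=w$. The $k$ graphs $\pi_u\Gamma$ are therefore distinct, and $m(\Gamma,v)\ge k$. Since $m(\pi\Gamma,\pi(v))=m(\Gamma,v)$ for all $\pi\in A$ and $v\in V$, we conclude that
\begin{equation}\label{eq:local}
\sum_{v\in V}\log m(\Delta,v)\ge k\log k\qquad\text{for every }\Delta\in\mathcal O .
\end{equation}

Let $Y$ be a uniformly random member of $\mathcal O$, and let $H$ denote Shannon entropy. Given $Y-v$, the graph $Y$ is uniformly distributed over $m(Y,v)$ possibilities. Thus the conditional entropy $H(Y\mid Y-v)$ is the expected value of $\log m(Y,v)$, and \eqref{eq:local} yields
\begin{equation}\label{eq:sum}
\sum_{v\in V}H(Y\mid Y-v)\ge k\log k .
\end{equation}

List the $2$-element subsets of $V$ as $e_1,e_2,\ldots$, and let $Y_j$ indicate whether $e_j$ is an edge of $Y$. Put $J_v=\{j: v\in e_j\}$, so that $Y-v$ is the tuple of those $Y_l$ with $l\notin J_v$. By the chain rule, and since conditioning on more variables cannot increase entropy,
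\[
H(Y\mid Y-v)=\sum_{j\in J_v}H\bigl(Y_j \bigm| Y_l:\ l\notin J_v\text{ or }l<j\bigr)
\le\sum_{j\in J_v}H(Y_j\mid Y_1,\dots,Y_{j-1}).
\]
Each index $j$ belongs to exactly two of the sets $J_v$. Summing over $v$ and using \eqref{eq:sum}, we get
\[
k\log k\le 2\sum_j H(Y_j\mid Y_1,\dots,Y_{j-1})=2H(Y)=2\log|\mathcal O|\le2\log|A|,
\]
as required.
\end{Proof}

\begin{Thm}[Linking groups without large alternating factors]\label{thm:lower}
Let $r\ge4$ be an integer. Suppose that a graph of order $n$ contains $k$ mutually pseudo-similar vertices with a linking group none of whose composition factors is an alternating group of degree greater than $r$. Then
\[
n>\frac{k\log k}{2\log r}.
\]
\end{Thm}

\begin{Proof}
By Proposition \ref{prop:entropy} and Theorem \ref{thm:maroti}, the linking group $A$ satisfies $k^{k/2}\le|A|\le r^{n-1}$. Taking logarithms gives the statement.
\end{Proof}

\begin{Cor}\label{cor:solvable}
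For $k\ge9$, let $N_{\mathrm{sol}}(k)$ be the least order of a graph containing $k$ mutually pseudo-similar vertices with a solvable linking group. Then
\[
\tfrac14\,k\log k<N_{\mathrm{sol}}(k)<8k\log k+10k .
\]
\end{Cor}

\begin{Proof}
The lower bound is Theorem \ref{thm:lower} with $r=4$. The upper bound follows from the proof of Theorem \ref{thm:main}, since the linking group $A_d$ of Proposition \ref{prop:link} is a $2$-group, and hence solvable.
\end{Proof}

The second condition makes no reference to groups. By Lemma \ref{lem:transport} with $\rho=\sigma$, every graph $\Gamma_d(\sigma)$ is isomorphic to $\Gamma_d$. In other words, each of the $k=2^d$ inputs can choose among $k$ neighborhoods, independently of the other inputs, without changing the isomorphism type of the graph. This property alone forces the logarithmic factor, and shows that the order of $\Gamma_d$ is within a factor of $4$ of the minimum for such graphs.

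\begin{Prop}\label{prop:orth}
Let $S$ be an independent set of $k$ vertices in a graph $\Gamma=(V,E)$ of order $n$. For each $u\in S$, let $\mathcal N_u$ be a family of $k$ distinct subsets of $V\setminus S$. Suppose that, however the neighborhoods of the vertices $u\in S$ are replaced by members of the respective families $\mathcal N_u$, the resulting graph is isomorphic to $\Gamma$. Then $n\ge k\log k+k$.
\end{Prop}

\begin{Proof}
Identify the subsets of $V\setminus S$ with their characteristic vectors in $\mathbb R^{n-k}$. Let $b$ be the vector of degrees of the subgraph induced on $V\setminus S$, and let $\mathbf 1$ be the all-ones vector. If each $u\in S$ receives the neighborhood $y_u\in\mathcal N_u$, then the sum of the squares of the degrees is
\[
\Bigl\|\,b+\sum_{u\in S}y_u\Bigr\|^2+\sum_{u\in S}\langle y_u,\mathbf 1\rangle^2 .
\]
By assumption, this number does not depend on the choices made. Take distinct $u,v\in S$ together with $y_u,y_u'\in\mathcal N_u$ and $y_v,y_v'\in\mathcal N_v$, and keep all other neighborhoods fixed. The alternating sum of the above expression over the four possible choices gives
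\[
2\langle y_u-y_u',\,y_v-y_v'\rangle=0 .
\]
So the subspaces $L_u$ spanned by the differences of members of $\mathcal N_u$ are pairwise orthogonal.

The points of an affine subspace of dimension $s$ are determined by some $s$ of their coordinates, so at most $2^s$ of them have all their coordinates in $\{0,1\}$. Since $\mathcal N_u$ lies in a translate of $L_u$, we have $\dim L_u\ge\log k$. Therefore $n-k\ge\sum_{u\in S}\dim L_u\ge k\log k$.
\end{Proof}

\begin{Rem}
For digraphs, a logarithmic lower bound fails without further hypotheses. The transitive tournament on $k$ vertices is asymmetric, and all its vertex-deleted subtournaments are isomorphic. The isomorphisms between them extend to permutations which include all transpositions of consecutive vertices, so the only linking group is the full symmetric group. Any superlinear lower bound on $N(k)$ must therefore use the fact that adjacency is symmetric.
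\end{Rem}

By Theorem \ref{thm:lower}, if a graph of order at most $Ck$ has $k$ mutually pseudo-similar vertices and $k^{1/(2C)}\ge4$, then each of their linking groups has an alternating composition factor of degree greater than $k^{1/(2C)}$. We do not know whether such graphs exist for a fixed $C$ and arbitrarily large $k$, and we expect that they do not. What remains of the question of Kimble, Schwenk and Stockmeyer, as far as the order of growth is concerned, is the following.

\begin{Probl}
Does $N(k)/k$ tend to infinity? More precisely, is $N(k)=\Theta(k\log k)$?
\end{Probl}

\end{document}
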